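\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\maj}{\operatorname{MAJ}}
\newcommand{\model}{\ensuremath{\maj_k \circ \maj_k}}
\newcommand{\diff}{\operatorname{diff}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Computing Majority by Depth Two Majority Circuits\\ Requires Linear Fan-in: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider depth two formulas of monotone threshold gates in which the weights of every gate sum to at most $k$. This model is denoted by \model. Kulikov and Podolskii proved that such a formula can compute the majority of $n$ bits only if $k=\Omega(n^{13/19}(\log n)^{-2/19})$. We give a short proof of the stronger bound $k>n/9$. It uses no probability, and the only fact it quotes is Bertrand's postulate. With the prime number theorem in its place, the same proof gives $k\ge(1/3-o(1))n$. To our knowledge, a linear bound was previously known only when all weights on the bottom level are equal to one.
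\end{abstract}

\section{Introduction}

This paper is about computing the majority $\maj_n$ of $n$ bits from majorities of fewer bits. With gates of constant fan-in, logarithmic depth is enough, as in the construction of Valiant~\cite{Val}. Kulikov and Podolskii~\cite{KP} asked how large the fan-in $k$ has to be when the depth is two. In their model \model{} a gate may have any threshold and may read a variable several times, that is, give it a weight.

The main theorem of~\cite{KP} states that $k=\Omega(n^{13/19}(\log n)^{-2/19})$ if the circuit is correct on all inputs. Its proof normalizes the circuit in two stages and then follows a random walk on the inputs. The analysis has three cases and uses the Chernoff--Hoeffding bound, the LYM inequality and estimates for the hypergeometric distribution. A simple counting argument is also available~\cite{KP,Pos}, but it stops at $\Omega(n^{2/3})$. In the other direction, Posobin~\cite{Pos} showed that $k=2n/3+4$ suffices, and he credits an independent discovery to Bauwens.

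Later lower bounds concern the special case in which all weights on the bottom level are equal to one. For this case Engels, Garg, Makino and Rao~\cite{EGMR} raised the exponent to $4/5$ using discrepancy theory. Hrube\v{s}, Natarajan Ramamoorthy, Rao and Yehudayoff~\cite{HRRY} then proved $k\ge n/2-o(n)$. See~\cite{DKP} for an account of these results. For the full model we know of no proof other than that of~\cite{KP}.

We prove that $k>n/9$ in the full model. Call a variable \emph{hidden} at an input if changing it from $0$ to $1$ changes no gate on the bottom level. In a correct circuit, no variable is hidden at an input just below the majority threshold. When $k$ is small, we find such an input in three steps.
\begin{itemize}
\item \emph{Finding a hidden variable.} By the pigeonhole principle, some variable with few occurrences is hidden at some input.
\item \emph{Changing the weight by a prime.} Whether this variable is hidden is decided by a polynomial of low degree. This allows us to change the number of ones in the input by a prime larger than $k$ and keep the variable hidden.
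\item \emph{Reaching the middle layer.} Steps up by one prime and steps down by another lead to the required number of ones.
\end{itemize}

The closest earlier work is~\cite{HRRY}. There the linear forms of the bottom gates are multiplied together. The product vanishes on a middle layer of the cube but not at the origin, and a lemma of Heged\H{u}s~\cite{Heg} bounds its degree from below. We use the same lemma and the same kind of product. The idea of following one rarely used variable comes from~\cite{KP}.

Weights obstruct the argument of~\cite{HRRY}, because a weighted gate can change its value without ever being exactly at its threshold. Following one variable lets us afford a factor for every value from which a gate can switch, but the resulting product may vanish at the origin. The new point is to start from any input where it does not vanish, and to use two primes so that the position of this input does not matter.

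Section~\ref{sec:prelim} fixes the notation and states the one technical lemma. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} discusses what remains open. The few lines proving the technical lemma are in the Appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

Let $X=\{x_1,\dots,x_n\}$. The weight $w(A)$ of an assignment $A\colon X\to\{0,1\}$ is its number of ones, and $\maj_n(A)=1$ iff $w(A)\ge n/2$.

A \emph{gate} $G$ tests an inequality $\sum_i c_ix_i\ge t$, where the $c_i$ are non-negative integers with $\sum_i c_i\le k$. As in~\cite{KP}, we write
\[
\diff(G,A)=\sum_i c_iA(x_i)-t,
\]
so $G$ outputs $1$ iff $\diff(G,A)\ge0$. A \model{} circuit is a depth two formula of such gates. A variable wired directly to the top gate is treated as a bottom gate $x_i\ge1$.

All we use about the top gate is that the output is a function of at most $k$ bottom gates. From now on ``gate'' means a bottom gate. We discard constant gates and round the thresholds up to integers. Then $1\le t\le k$ in every gate, and hence
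\begin{equation}\label{eq:range}
|\diff(G,A)|\le k\quad\text{for all $G$ and $A$.}
\end{equation}

The number of \emph{occurrences} of a variable is the sum of its coefficients over all gates. A variable is \emph{light} if it has at most $d=\lfloor k/2\rfloor$ occurrences. A variable $x$ is \emph{hidden} at $A$ if $A(x)=0$ and flipping $x$ in $A$ changes the value of no gate.

\subsection{Polynomials Modulo a Prime}

The next statement is a form of Heged\H{u}s's lemma~\cite{Heg}; see also~\cite{HRRY,Sri}. We claim no novelty for it or for its proof in Section~\ref{app:tech}, which is the cancellation argument of the Chevalley--Warning theorem.

\begin{lemma}\label{lem:poly}
Let $\ell$ be a prime and $0\le d<\ell$. Let $Q$ be a polynomial in $\ell+d$ variables with integer coefficients and degree at most $d$. If $\ell\nmid Q(0)$, then $Q(y)\ne0$ for some $y\in\{0,1\}^{\ell+d}$ of weight exactly~$\ell$.
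\end{lemma}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $p$ and $q$ be primes with $k<p<q$. If $\maj_n$ has a \model{} circuit that is correct on every input, then $n<2q+k$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every such circuit has $k>n/9$ and $k\ge(1/3-o(1))n$.
\end{corollary}

In particular $k=\Omega(n^{13/19}(\log n)^{-2/19})$, which is the main theorem of~\cite{KP}. The corollary also implies the bounds proved there for gates with bounded weights.

For the proof, fix a circuit computing $\maj_n$ and assume that $n\ge 2q+k$. Then
\begin{equation}\label{eq:room}
n\ge 3k\qquad\text{and}\qquad p+d<q+d\le n/2.
\end{equation}

\subsection{Finding a hidden variable}

\begin{lemma}\label{lem:start}
Some light variable is hidden at some assignment.
\end{lemma}

\begin{proof}
There are at most $k^2$ occurrences in total, so fewer than $2k$ variables occur more than $k/2$ times. As $n\ge3k$, at least $k+1$ variables are light. Start from the all-zero assignment and flip $k+1$ light variables one at a time. Each of the at most $k$ gates is monotone, so it changes its value at most once. Hence one of the flips changes no gate.
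\end{proof}

Fix a light variable $x^*$ given by this lemma.

\subsection{Changing the weight by a prime}

\begin{lemma}\label{lem:jump}
Let $x^*$ be hidden at $A$, let $\ell>k$ be a prime, and let $S\subseteq X\setminus\{x^*\}$ have size $\ell+d$. Then one can flip exactly $\ell$ variables of $S$ in $A$ so that $x^*$ is hidden at the resulting assignment.
\end{lemma}

\begin{proof}
Let $c_G$ be the coefficient of $x^*$ in the gate $G$, and consider an assignment $B$ with $B(x^*)=0$. Flipping $x^*$ changes $G$ iff $-c_G\le\diff(G,B)\le-1$. Therefore $x^*$ is hidden at $B$ iff
\[
P(B)=\prod_G\ \prod_{s=1}^{c_G}\bigl(\diff(G,B)+s\bigr)\ne0.
\]
Since $x^*$ is light, the polynomial $P$ has degree at most $\sum_G c_G\le d$.

Every factor of $P(A)$ is a non-zero integer. It lies between the values of $\diff(G,\cdot)$ before and after flipping $x^*$, so by~\eqref{eq:range} its absolute value is at most $k<\ell$. Hence $\ell\nmid P(A)$.

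For $y\in\{0,1\}^S$, let $A_y$ be $A$ with the variables $\{x\in S\colon y_x=1\}$ flipped. Each bit of $A_y$ is a constant, $y_x$ or $1-y_x$. Thus $Q(y)=P(A_y)$ is an integer polynomial of degree at most $d$ with $Q(0)=P(A)$. Lemma~\ref{lem:poly} gives a vector $y$ of weight $\ell$ with $P(A_y)\ne0$.
\end{proof}

\subsection{Reaching the middle layer}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\lceil n/2\rceil-1$ be the largest weight at which $\maj_n$ is $0$. Since $p$ and $q$ are coprime, every integer can be written as $ap-bq$ with integers $a,b\ge0$. Among all triples $(A,a,b)$ with $a,b\ge0$ such that
\[
x^*\text{ is hidden at }A\qquad\text{and}\qquad r-w(A)=ap-bq,
\]
choose one with the smallest $a+b$. Such triples exist by the choice of $x^*$.

If $w(A)<r$, then $a\ge1$, and $A$ has at least $n-r>n/2$ zeros other than $x^*$. By~\eqref{eq:room}, we can apply Lemma~\ref{lem:jump} with $\ell=p$ to a set $S$ of such zeros. This raises the weight by $p$ and replaces $a$ by $a-1$, contrary to minimality.

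If $w(A)>r$, then $b\ge1$, and $A$ has at least $n/2$ ones. By~\eqref{eq:room}, we can apply Lemma~\ref{lem:jump} with $\ell=q$ to a set $S$ of ones. This lowers the weight by $q$ and replaces $b$ by $b-1$, again contrary to minimality.

Hence $w(A)=r$. Flipping $x^*$ in $A$ then changes the value of $\maj_n$ but changes no gate, a contradiction.
\end{proof}

\subsection{Choosing the primes}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $p<q$ be the two smallest primes greater than $k$. Bertrand's postulate says that for every integer $m\ge1$ there is a prime in $(m,2m]$. So $q\le2p\le4k$, and Theorem~\ref{thm:main} gives $n<9k$. In particular $k\to\infty$ as $n\to\infty$. By the prime number theorem the ratio of consecutive primes tends to $1$, so $q=(1+o(1))k$ and $n<(3+o(1))k$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Together with the construction in~\cite{Pos}, Corollary~\ref{cor:main} places the least $k$ for which $\maj_n$ has a \model{} circuit between $(1/3-o(1))n$ and $2n/3+4$. The right constant is unknown. It would be interesting to see whether the bound $n/2-o(n)$ of~\cite{HRRY} holds for weighted gates.

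Kulikov and Podolskii also asked about non-monotone circuits. Our proof needs monotonicity only to find a starting point in Lemma~\ref{lem:start}. Without it, that step becomes the problem of slicing all edges of the cube by hyperplanes. In Section~\ref{app:signs} we deduce $k\ge n^{1-o(1)}$ from a recent preprint of Xie~\cite{Xie} on this problem. We do not know whether a linear bound holds in this case.

Finally, for depth three there remains a polynomial gap between the known lower bounds and the upper bound $O(n^{2/3})$ of~\cite{KP}.

\section{Appendix: Omitted Proofs}

\subsection{The Technical Lemma}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Write $w(y)=y_1+\dots+y_{\ell+d}$ and put
\[
F(y)=Q(y)\prod_{i=1}^{\ell-1}\bigl(w(y)-i\bigr).
\]
The degree of $F$ is less than $\ell+d$, so each of its monomials misses some variable. For each monomial, pairing the points that differ only in a missing variable shows that
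\[
\sum_{y\in\{0,1\}^{\ell+d}}(-1)^{w(y)}F(y)=0.
\]
The term $F(0)=\pm(\ell-1)!\,Q(0)$ is not divisible by $\ell$, so $\ell\nmid F(y)$ for some $y\ne0$ as well. For this $y$ we have $Q(y)\ne0$ and $\ell\mid w(y)$. Since $0<w(y)\le\ell+d<2\ell$, it follows that $w(y)=\ell$.
\end{proof}

\subsection{Non-monotone Circuits}\label{app:signs}

Nothing above depends on this subsection. Allow the gates integer coefficients of either sign with $\sum_i|c_i|\le k$, and count occurrences with absolute values. Let $\sigma(N)$ be the least number of hyperplanes such that the endpoints of every edge of $\{0,1\}^N$ are strictly separated by one of them.

\begin{theorem}\label{thm:signs}
If a circuit of this kind computes $\maj_n$ on every input and $n\ge9k$, then $k\ge\sigma(n-2k)$.
\end{theorem}

\begin{proof}
Suppose that $k<\sigma(n-2k)$. As in Lemma~\ref{lem:start}, there are $n-2k$ light variables. Set all the other variables to $0$. Some edge of the resulting subcube is not cut by any of the hyperplanes $\diff(G,\cdot)=-1/2$. This edge gives a light variable $x^*$ that is hidden at some assignment.

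For a non-constant gate, the values of $\diff(G,\cdot)$ lie in an interval of length at most $k$ that contains~$0$, so~\eqref{eq:range} still holds. In the definition of $P$, give a gate with $c_G<0$ the factors $\diff(G,B)-s$ for $0\le s<|c_G|$. One of them vanishes iff flipping $x^*$ changes $G$, and each lies between the values of $\diff(G,\cdot)$ before and after the flip. The proofs of Lemma~\ref{lem:jump} and Theorem~\ref{thm:main} now apply unchanged with primes $k<p<q\le4k$, and they give a contradiction.
\end{proof}

Xie's bound~\cite{Xie} is $\sigma(N)\ge N^{1-C/\sqrt{\log N}}$ for an absolute constant $C$ and all large $N$. Combined with Theorem~\ref{thm:signs}, it gives $k\ge n^{1-o(1)}$.

\end{document}
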